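\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\title{Interval translation maps disjoint from all interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For the natural parameter measure, almost every infinite-type map of the
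Bruin--Troubetzkoy family is disjoint from every interval exchange
transformation. The same holds in Bruin's family, for any number of
branches. In particular, these maps are not measurably isomorphic to an
exchange of finitely many intervals, and are not factors of one. The
obstruction is a connectivity property of the pasts and futures of an
interval exchange which survives the removal of a set of small measure.
It also yields a criterion for subshifts, from which we deduce that
Chacon's map is disjoint from every interval exchange and that the
Thue--Morse system is not a factor of any.
\end{abstract}

\section{Introduction and main results}

An interval translation map (ITM) cuts an interval into finitely many
pieces and translates each piece within the interval. When it is
bijective, it is an interval exchange transformation (IET).
Boshernitzan and Kornfeld \cite{BK} distinguished maps of finite type,
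which reduce to IETs, from maps of infinite type, whose successive images
never stabilize. The best understood infinite-type maps are those of Bruin
and Troubetzkoy \cite{BT} and of Bruin \cite{Bruin}. They have Cantor
attractors, and they are typically uniquely ergodic \cite{AHS,CS}, weakly
mixing \cite{AAFHS} and, by a recent theorem of Hubert and Skripchenko
\cite{HS}, rigid.

Typical IETs other than rotations have all three properties. This leaves
a basic question: are infinite-type maps new measure-preserving systems,
or are they IETs in other coordinates? The topology of the attractor does
not settle it, since one infinite-type Bruin--Troubetzkoy map is
isomorphic to an irrational rotation \cite[Theorem~4]{AAFHS}. The
classical restrictions on IETs, absence of mixing \cite{Katok} and finite
rank \cite{Ferenczi}, are satisfied by typical Bruin maps too.

We show that typical Bruin maps have nothing measurable in common with
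any IET. We then give a criterion of the same kind for subshifts and
apply it to two classical systems.

Let $d\ge2$, $N=d+1$ and $1=\alpha_0>\alpha_1>\dots>\alpha_d>0$. Bruin's
map on $N$ intervals, labelled $1,\dots,N$ from the left, is
\[
 T_\alpha(x)=\begin{cases}
 x+\alpha_i,&1-\alpha_{i-1}\le x<1-\alpha_i,\quad 1\le i\le d,\\
 x+\alpha_d-1,&1-\alpha_d\le x<1.
 \end{cases}
\]
For $d=2$ these are the Bruin--Troubetzkoy maps. Infinite-type parameters
form a Lebesgue null set. As in \cite{AAFHS,HS}, we equip it with the
probability $\mathbb P_d$ constructed in \cite{AHS,CS}; the properties we
use are listed in Section~\ref{sec:induction}. A \emph{joining} of two
probability-preserving maps is an invariant probability of their product
with the given marginals. The maps are \emph{disjoint} if the product
measure is their only joining.

\begin{theorem}\label{thm:typical}
Let $d\ge2$. For $\mathbb P_d$-almost every $\alpha$, the map $T_\alpha$
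with its unique invariant probability is disjoint from every IET, on any
number of intervals and with any invariant probability. In particular, no
nontrivial factor of $T_\alpha$ is a factor of an IET.
\end{theorem}

Chaika \cite{Chaika} proved that any ergodic map is disjoint from
\emph{almost every} IET. In Theorem~\ref{thm:typical} the IET is
arbitrary and may depend on $\alpha$, so no Diophantine information about
it is available. Chaika and Davis \cite{CD} proved that a Baire generic
measure-preserving map is not isomorphic to an IET. Models of ITMs with
countably many intervals are studied in \cite{KTY}.

The criterion for subshifts has two hypotheses. The first says that
sparse errors can be corrected. The second says that the past and the
future share much information exactly.

\begin{theorem}\label{thm:criterion}
Let $\mu$ be an ergodic probability on a two-sided subshift $X$. Suppose
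that there are $\delta>0$ and integers $H_\nu\to\infty$ with the following
properties.
\begin{enumerate}
\item[(i)] Two points of $X$ that differ at $0$ differ in at least
$\delta H_\nu$ places of $[-H_\nu,H_\nu]$.
\item[(ii)] For every $\eta>0$ there is $L$ such that, for all large
$\nu$, some partition of $X$ into sets of measure at most $\eta/H_\nu$ is
determined by the coordinates in $[-H_\nu,LH_\nu]$, and also by the
coordinates in $[-LH_\nu,H_\nu]$.
\end{enumerate}
Then $(X,\mu)$ is not a measurable factor of any IET.
\end{theorem}

\begin{theorem}\label{thm:examples}
Neither Chacon's map nor the Thue--Morse system is a measurable factor of
an IET. Chacon's map is disjoint from every IET.
\end{theorem}

\begin{remark}
The rotation example of \cite{AAFHS} shows that
Theorem~\ref{thm:typical} cannot hold for all infinite-type parameters.
Our proof uses occasional large Gauss digits and does not decide the
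self-similar cases, such as the original example of \cite{BK}.
\end{remark}

\section{Two repeated words and typical disjointness}

\subsection{Structure of the proof}

Join two orbit segments when they have the same past or the same future.
For an IET the resulting graph has few components, because an interval is
connected. The combinatorial form of this fact is known from the study of
IET languages \cite{FZ} and of tree sets \cite{tree}. In
Section~\ref{sec:iet} we prove a measurable form, valid for every IET.
For a Bruin map, each gap of the attractor disconnects the graph
(Lemma~\ref{lem:cantor}).

This difference concerns particular codings, and we must show that a
measurable joining detects it. The rigidity proof in \cite{HS} uses towers
filled with powers of one return word. We use towers filled with powers
of two return words, which we colour red and blue.
Sections~\ref{sec:escape} and~\ref{sec:colours} produce scales at which
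red and blue orbit segments are uncorrelated. Section~\ref{sec:joinings}
shows that, under a nontrivial joining, the IET itinerary then determines
the colours. The colours determine the towers, and the two graphs can be
compared.

\subsection{Pasts and futures of an interval exchange}\label{sec:iet}

An ergodic probability of an IET is periodic or nonatomic. In the second
case its distribution function gives an isomorphism with an IET preserving
Lebesgue measure. So let $S$ exchange $r$ half-open subintervals of
$[0,1)$, with Lebesgue measure. We are free to subdivide the intervals.
The \emph{name} of $y$ on a set $W$ of integer times lists the intervals
containing $S^ty$, $t\in W$.

Fix integers $H\ge1$ and $L>a\ge1$ and a measurable set $G$. Two points of
$G$ are \emph{linked} if they are joined by a finite chain in $G$ whose
consecutive points have the same name on $[-aH,LH]$ or on $[-LH,aH]$. All
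points of a chain have the same name on $[-aH,aH]$.

\begin{proposition}\label{prop:linked}
Every sequence of integers $H_\nu\to\infty$ has a subsequence with the
following property. Let $a$ be large enough, let $L>a$, and let $G_\nu$ be
sets whose measures tend to one. Then, for large $\nu$, the linked pairs
form a subset of $[0,1)^2$ of measure at least $1/(20raH_\nu)$.
\end{proposition}

The bound does not depend on $L$, which is what we will use.

\begin{proof}
Regard $[0,1)$ as a circle, and let $D$ be the set of left endpoints of
the $r$ intervals. A \emph{cut at time $t$} is a point of $S^{-t}D$. If
$W\ni0$ is an interval of times, the name on $W$ is constant on every open
arc without cuts at times in $W$. For $\beta\in D$, pass to a subsequence
along which the limits
\[
 \rho_\beta(b)=\lim_\nu H_\nu\,
 \dist\Bigl(\beta,\bigcup_{t=1}^{bH_\nu}S^tD\Bigr)\in[0,\infty]
 \qquad(b=1,2,\dots)
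\]
exist. They are nonincreasing in $b$. Call $\beta$ \emph{persistent} if
they are all positive. Take $a$ so large that $\rho_\beta(a)=0$ for every
other $\beta$. Put $M=3rL$, and choose $\eps>0$ such that $M\eps<1/4$ and
$M\eps<\rho_\beta(2L)$ for all persistent $\beta$.

Write $H=H_\nu$. There are at most $MH$ cuts at times in $[-LH,LH]$. Group
them into \emph{clusters}, two consecutive cuts being in the same cluster
when their distance is less than $\eps/H$. The open arcs between clusters
will be called \emph{gaps}. Each gap has length at least $\eps/H$, and
their total length is at least $3/4$.

Consider a cluster with at most $M$ points and no cut at a time in
$[-aH,aH]$. We claim that, for large $\nu$, all its times have the same
sign. Otherwise let $i>aH$ be its least positive time, attained at
$S^{-i}\beta$. The open $\eps/H$-neighbourhood of the cluster contains no
cut at times $0,\dots,i-1$. Hence $S^i$ translates it onto a neighbourhood
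of $\beta$ that misses $S^tD$ for $1\le t\le aH$. For large $\nu$ this
forces $\beta$ to be persistent. But $S^i$ sends a negative-time cut of
the cluster to a point of some $S^tD$, $1\le t\le2LH$, within $M\eps/H$ of
$\beta$. For large $\nu$ this contradicts the choice of $\eps$.

Now remove the clusters with a cut at a time in $[-aH,aH]$, the clusters
with more than $M$ points, and the gaps that miss $G_\nu$. Their numbers
are at most $3raH$, $H$ and $o(H)$. At most $5raH$ arcs remain. By the
claim, consecutive gaps in one of these arcs have the same name on
$[-aH,LH]$ or on $[-LH,aH]$. So the points of $G_\nu$ in the gaps of one
arc are all linked. Thus at most $5raH$ classes cover measure at least
$1/2$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{The induction and the parameter law}\label{sec:induction}

The first return of an infinite-type $T_\alpha$ to $[1-\alpha_1,1)$ is
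again a Bruin map. Its return words depend on the Gauss digit
$k=\lfloor1/\alpha_1\rfloor$ and are given by
\[
 \chi_k(i)=i+1\quad(i<d),\qquad \chi_k(d)=N1^k,\qquad \chi_k(N)=N1^{k-1}.
\]
A Gauss step splits into elementary moves, $\chi_k=A^{k-1}\chi_1$, where
$A$ sends $N$ to $N1$ and fixes the other letters. For $d$ consecutive
digits, iteration gives
\begin{equation}\label{eq:dsteps}
 \chi_{k_1}\cdots\chi_{k_d}:\quad
 \begin{aligned}
 i&\mapsto N1^{k_1-1}\cdots(i-1)^{k_{i-1}-1}\,i^{k_i}\quad(i\le d),\\
 N&\mapsto N1^{k_1-1}\cdots d^{\,k_d-1}.
 \end{aligned}
\end{equation}

For almost every $\alpha$, the natural extension of $T_\alpha$ is the
two-sided subshift $(X,\mu,T)$ generated by these substitutions. At each
stage of the induction, every $x\in X$ has a unique decomposition into
return words, which we call \emph{tiles} \cite[Sections~2.2 and~2.4]{HS}.
A \emph{floor} is the set of points whose origin has a given position in
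a tile with a given label. The floors generate the $\sigma$-algebra. The
system is weakly mixing \cite[Theorems~2 and~3]{AAFHS}. It is enough to
prove disjointness for $(X,\mu,T)$.

The law $\mathbb P_d$ comes from a Gibbs measure for the first return of
the elementary induction to a cylinder \cite{Fougeron,AHS,CS}. After a
finite initial segment, the sequence of moves is cut into return
\emph{blocks}. Given that segment, the law of the blocks is absolutely
continuous with respect to a stationary law $P$ on a countable full shift.
Let $M_n$ be the incidence matrix of the $n$th block, with letter counts
in its columns. We use only the following properties.
\begin{enumerate}
\item[(P1)] For all finite words $v,w$ in the blocks,
$C^{-1}\le P[vw]/(P[v]P[w])\le C$. Every finite string of moves is a
prefix of some word in the blocks.
\item[(P2)] $\E\log\|M_0\|<\infty$, and the two largest Lyapunov exponents
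satisfy $\omega_1\ge\omega_2>0$.
\item[(P3)] The Zariski closure of the group generated by the block
matrices contains $\mathrm{SL}_N$.
\end{enumerate}
Property (P1) is the Gibbs property with full support. For (P2) and (P3),
see \cite[Theorem~5 and Sections~4--7]{AAFHS}; the blocks generate a
subgroup of finite index in the group of all moves.

Choose a word in the blocks that has a positive matrix and does not
overlap itself, and cut only after its occurrences. The new blocks
generate the same group, and (P1) and (P2) persist by Kac's formula.
Grouping blocks $s$ at a time also preserves (P1)--(P3). We call the stage
after $n$ blocks \emph{level $n$}, and write $h_n$ for its row of tile
lengths, so that $h_{n+1}=h_nM_n$. All blocks now end with the same
positive matrix. Hence the entries of $h_n$ are uniformly comparable to
its Euclidean norm $|h_n|$.

The topology of the attractor enters only through the next lemma. Let $Y$
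be the subshift of the primitive substitution $\chi_2$.

\begin{lemma}\label{lem:cantor}
For every $\eta>0$ there are $L_0$ and a partition of the words of length
$2L_0$ of $Y$ into classes, each of total frequency at most $\eta$, such
that words with the same left half or the same right half lie in one
class.
\end{lemma}

\begin{proof}
Let $T_*$ be the Bruin map with all digits equal to $2$. It is coded by
$Y$, and its closed attractor is a Cantor set carrying a nonatomic
invariant probability \cite[Proposition~5]{Bruin}. Split this set into
finitely many pieces of measure at most $\eta$, at mutual distance at
least $\Delta>0$. Choose $L_0$ so that points with the same itinerary of
length $L_0$ are closer than $\Delta$ \cite[Lemma~2.7]{HS}. Given a word,
take a point $z$ of the attractor with that itinerary, and assign to the
word the piece containing $T_*^{L_0}z$. If two words have the same right
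half, then $|T_*^{L_0}z-T_*^{L_0}z'|<\Delta$. If they have the same left
half, then $|T_*^{L_0}z-T_*^{L_0}z'|=|z-z'|<\Delta$.
\end{proof}

\subsection{Escape from the lattice}\label{sec:escape}

We show that $\theta h_n$ is usually far from rational points, when the
frequencies $\theta$ are weighted by the Fourier coefficients of a tile.
The use of $\omega_2>0$ to move lines away from lattice points is due to
Avila and Forni \cite{AF}. Twisted sums over tiles are a standard tool;
see \cite{BS}.

\begin{lemma}\label{lem:growth}
After grouping the blocks $s$ at a time, for a suitable $s$, we have
\[
 \E\Bigl[\log\frac{\dist(zM_n,\R hM_n)}{\dist(z,\R h)}
 \Bigm|\text{the first $n$ blocks}\Bigr]\ge4
\]
for every positive row $h$ and every row $z\notin\R h$.
\end{lemma}

\begin{proof}
Let $E\subset\Lambda^2\R^N$ be the random proper subspace of vectors with
exponent less than $\omega_1+\omega_2$. By (P1), the vectors that lie in
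$E$ almost surely form an invariant subspace, which is zero by (P3). The
function $v\mapsto P(v\notin E)$ is positive and lower semicontinuous on
the unit sphere, so it has a positive lower bound. By (P1) there is also a
uniform lower bound conditionally on any finite prefix. L\'evy's zero--one
law gives $P(v\notin E)=1$ for every $v\ne0$.

Put $M^{(s)}=M_0\cdots M_{s-1}$. For any convergent sequence of unit
vectors $v_s$, Oseledets' theorem now gives
\[
 s^{-1}\bigl(\log|v_sM^{(s)}|-\log\|M^{(s)}\|\bigr)\longrightarrow\omega_2
\]
almost surely. These variables are uniformly integrable by (P2) and
$|\det M_n|=1$. By compactness the convergence holds in $L^1$, uniformly
over unit vectors, and by (P1) also uniformly over conditionings. Finally,
$\dist(z,\R h)=|z\wedge h|/|h|$.
\end{proof}

We keep this grouping. Condition on the moves up to some level, and
renumber so that it is level $0$. Let $f$ be the indicator of a union of
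floors of that level. Write $\hat f_{n,b}(\theta)$ for the sum
$\sum_tf(t)e^{-2\pi it\theta}$ along the level-$n$ tile with label $b$.
Put $p=h_n(d)$, and give $\theta\in p^{-1}\Z\cap[0,1)$ the \emph{weight}
$|\hat f_{n,d}(\theta)|^2/p^2$. The total weight is at most one. Fix an
integer $q\ge1$, and call $\theta$ \emph{$\eps$-trapped} if
\[
 |\theta h_n-z|<\eps\quad\text{for some }z\in q^{-1}\Z^N\setminus\R h_n .
\]

\begin{lemma}\label{lem:trap}
The expected total weight of the $\eps$-trapped frequencies tends to zero
with $\eps$, uniformly in $n$.
\end{lemma}

\begin{proof}
\emph{Weights are controlled by earlier levels.} For $i\le n$, divide
$[0,1)$ into $\lceil|h_i|\rceil$ equal intervals $I$, and set
\[
 m_i(I)=|h_i|^{-2}\max_b\sup_{\theta\in I}|\hat f_{i,b}(\theta)|^2 .
\]
These numbers depend only on the first $i$ blocks. The large sieve
inequality gives $\sum_Im_i(I)\le C$. We claim that
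\begin{equation}\label{eq:sieve}
 \text{the total weight of the frequencies in $I$ is at most }Cm_i(I).
\end{equation}
Indeed, $\hat f_{n,d}=\sum_b\hat f_{i,b}Q_b$, where
$Q_b(\theta)=\sum e^{-2\pi it\theta}$ is summed over the starting
positions $t$ of the level-$i$ subtiles labelled $b$. There are at most
$Cp/|h_i|$ of them, they lie in $[0,p)$, and they are $|h_i|/C$-separated.
On an interval of length $O(1/|h_i|)$, the mean value theorem of \cite{MV}
gives $\int|Q_b|^2\le Cp/|h_i|^2$ and $\int|Q_b'|^2\le Cp^3/|h_i|^2$.
Summing
\[
 |Q_b(\theta)|^2\le2p\int_\theta^{\theta+1/p}|Q_b|^2
 +\frac2p\int_\theta^{\theta+1/p}|Q_b'|^2
\]
over $\theta\in I\cap p^{-1}\Z$ proves \eqref{eq:sieve}.

\emph{Slow lattice points are unlikely.} For $z_i\notin\R h_i$, put
\[
 z_{l+1}=z_lM_l,\qquad \rho_l=\dist(z_l,\R h_l),\qquad
 \Delta_l=\log(\rho_{l+1}/\rho_l).
\]
Then $|\Delta_l|\le\Lambda_l:=C\log\|M_l\|$. Let $\Delta_l^K$ be the
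truncation of $\Delta_l$ to $[-K,K]$, and put $\xi_l=(\Lambda_l-K)^+$. For
large $K$, Lemma~\ref{lem:growth} shows that $\Delta_l^K$ has conditional
mean at least $3$. Call $z_i$ \emph{slow} if
$\sum_{l=i}^{n-1}\Delta_l^K\le2(n-i)$. By Azuma's inequality, this has
probability at most $e^{-c(n-i)}$ given the first $i$ blocks, where
$c=c(K)>0$. By the maximal ergodic inequality, outside an event of
probability at most $\E\xi_0$ we have
\begin{equation}\label{eq:regular}
 \xi_i+\dots+\xi_{n-1}\le n-i\qquad(0\le i<n).
\end{equation}

\emph{Trapping requires a slow point.} Assume \eqref{eq:regular}, and let
$\theta$ be $\eps$-trapped by $z_n$, with $\eps<1$. Pull $z_n$ back to
points $z_l\in q^{-1}\Z^N$. Let $i\ge0$ be least such that
$\rho_i,\dots,\rho_n\le1$. Write $\theta h_i-z_i=uh_i+v$ with $|v|\le1$,
and apply $M=M_i\cdots M_{n-1}$. We obtain $|u||h_n|\le1+\|M\|$. Since
$|h_n|\ge|h_i|\|M\|/C$, it follows that $|\theta h_i-z_i|\le C$. So the
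interval $I\ni\theta$ leaves boundedly many possibilities for $z_i$.

If $i>0$, then $\rho_{i-1}>1$ and $\log\rho_i\ge-K-\xi_{i-1}$. If $i=0$,
then $z_0$ lies in a fixed finite set and $\log\rho_0\ge-C$. In both cases
\eqref{eq:regular} gives
\[
 -K(n-i)\le\sum_{l=i}^{n-1}\Delta_l^K\le\log\eps+C+K+(n-i+1).
\]
For small $\eps$, therefore, $z_i$ is slow and $n-i\ge j(\eps)$, where
$j(\eps)\to\infty$ as $\eps\to0$. Summing \eqref{eq:sieve} over $i$ and
$I$, we bound the expected trapped weight by
$\E\xi_0+C\sum_{j\ge j(\eps)}e^{-cj}$. Let $\eps\to0$ and then
$K\to\infty$.
\end{proof}

\subsection{Two uncorrelated colours}\label{sec:colours}

Let $\calF_m$ be the finite set of functions $\one_B-\mu(B)$, where $B$ is
a union of floors of level $m$. These sets increase with $m$.

\begin{proposition}\label{prop:colours}
For almost every $\alpha$, every $m$ and every small rational $\delta>0$,
there are stages of the induction, indexed by $\nu$, and integers
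$H=H_\nu\to\infty$ with the following properties.
\begin{enumerate}
\item[(a)] A tile with label less than $d$ is red. A tile with label $d$
or $N$ is a red interval followed by a blue interval. Each of these
coloured intervals has length between $(1-\delta)H$ and $(1+\delta)H$.
\item[(b)] The next $\nu$ Gauss digits equal $2$.
\item[(c)] Put $\ell=\lfloor\delta H\rfloor$, and let $\one_\red$ and
$\one_\blue$ indicate the colour of the origin. For all $x,x'\in X$ and
$f,f'\in\calF_m$,
\[
 \Bigl|\frac1\ell\sum_{0\le t<\ell}
 (f\one_\red)(T^tx)\,(f'\one_\blue)(T^tx')\Bigr|\le\delta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Condition on the moves up to level $m$. Suppose that a level $n\ge m$ is
followed by the digits
\begin{equation}\label{eq:pattern}
 j,j^2,\dots,j^{d-1};\quad k,\underbrace{1,\dots,1}_{d-2},k';\quad
 \underbrace{2,\dots,2}_{\nu}.
\end{equation}
Let $U$ and $V$ be the tiles labelled $1$ and $d$ after the first group.
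Then $U$ is the level-$n$ tile labelled $d$, of length $p$, and $V$ has
length
\[
 p_j=h_n(N)+\sum_{i=1}^{d-1}j^ih_n(i)-\sum_{i=1}^{d-2}h_n(i).
\]
All tiles at this stage have length $O(p_j)$. We take
\[
 H=k'p_j,\qquad k=\lceil H/p\rceil,
\]
and use the stage after the second group. By \eqref{eq:dsteps}, each of
its tiles consists of $U^{k-1}$ and at most two short tiles, followed for
the labels $d$ and $N$ by $V^{k'}$ or $V^{k'-1}$. Colour this last power
blue and the rest red. Then (b) holds, and (a) holds for large $k'$.

We now choose $j$. Put $\eta=\delta^2/16$ and fix $J\ge d|\calF_m|/\eta$.
Say that $\theta\in p^{-1}\Z\cap[0,1)$ \emph{resonates} with $j$ if
$\dist(\theta p_j,\Z)<\eps'$. Suppose that this happens for $d$ values of
$j\in[1,J]$. Inverting a Vandermonde matrix and using $\theta h_n(d)\in\Z$,
we find $z\in q^{-1}\Z^N$ with
\[
 |\theta h_n-z|<\eps:=C_J\eps',
\]
where $q$ and $C_J$ depend only on $J$ and $d$. We may assume $\eps<1$. If
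$z\notin\R h_n$, then $\theta$ is $\eps$-trapped. Otherwise $\theta$ is
within $1/|h_n|$ of $q^{-1}\Z$, since $h_n$ is a primitive integer vector.
Call frequencies within that distance of $q^{-1}\Z$ \emph{exceptional}.
Centring an indicator changes only the weight of $\theta=0$, which is
exceptional.

Let $\beta>0$. By Lemma~\ref{lem:trap} we can choose $\eps'$ so that, for
each $n$, with probability at least $1-\beta$ the trapped weight is at
most $\eta$ for all $f\in\calF_m$. With probability at least $1-\beta$
this happens for infinitely many $n$. For such $n$, averaging over $j$
gives some $j\le J$, determined by the first $n$ blocks, for which the
nonexceptional resonant frequencies have weight at most $2\eta$ for every
$f\in\calF_m$. For fixed $k'$ and $\nu$, the resulting strings
\eqref{eq:pattern} range over a finite list. By (P1), the required string
follows level $n$ with conditional probability bounded below. By L\'evy's
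zero--one law it follows infinitely often, for every $k'$ and $\nu$. As
$\beta$ is arbitrary, for almost every $\alpha$ this holds with some
$\eps'>0$.

For fixed $k'$, the exceptional weight tends to zero along these levels.
Indeed, by weak mixing and the ergodic theorem, some $x\in X$ satisfies
\[
 \sum_{0\le t<u}f(T^tx)e^{-2\pi it\theta_0}=o(u)
 \qquad(f\in\calF_m,\ \theta_0\in q^{-1}\Z).
\]
The tile $U$ occurs in $x$ at a positive position $O(|h_n|)$. Summation by
parts gives $\hat f_{n,d}(\theta)=o(p)$ for each of the boundedly many
exceptional $\theta$. So we may assume that the total resonant weight is
at most $3\eta$.

Let $F$ be the $p$-periodic sequence of values of $f$ along $U^\infty$.
Let $F'$ be any $p_j$-periodic sequence with $|F'|\le1$. Choose an integer
$Q\ge1/(\eps'\sqrt\eta)$, and put
$\tilde F(t)=Q^{-1}\sum_{i<Q}F(t+ip_j)$. This averaging multiplies each
nonresonant Fourier coefficient by a number of modulus at most
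$\sqrt\eta$. By Parseval's identity, the mean square of $\tilde F$ is at
most $4\eta=\delta^2/4$. Hence, on any interval $W$,
\[
 \Bigl|\sum_WFF'\Bigr|\le\Bigl|\sum_W\tilde FF'\Bigr|+2Qp_j
 \le\frac\delta2(|W|+p)+2Qp_j .
\]
Apart from $O(p_j)$ terms, the sum in (c) consists of at most two sums of
this form. Since $\ell=\lfloor\delta k'p_j\rfloor$, property (c) holds
once $k'$ is large in terms of $Q$ and $\delta$.
\end{proof}

\subsection{Joinings with an interval exchange}\label{sec:joinings}

Fix $\alpha$ as in Proposition~\ref{prop:colours}; no further parameters
will be discarded. Suppose that Theorem~\ref{thm:typical} fails for
$\alpha$. By ergodic decomposition, $T$ has an ergodic joining $\lambda$
with an ergodic IET $S$ that is not the product. Since $T$ is weakly
mixing, the measure of $S$ is nonatomic, and we take it to be Lebesgue
measure. Let $\lambda_y$ be the conditional law of $x$ given $y$.

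Choose $f\in\bigcup_m\calF_m$ such that $g(y)=\int f\,d\lambda_y$ is
nonzero, and put
\[
 \gamma=\|g\|_2^2=\int f(x)g(y)\,d\lambda\in(0,1].
\]
Subdivide the intervals of $S$ so that $\|g-g_0\|_1<\gamma^2/1000$ for a
function $g_0$ constant on each of them. \emph{From now on the constants
$C,c,C_i$ depend only on $d$, $r$ and $\gamma$.}

Let $\rho$ be the law of $(x,x',y)$, where $y$ is uniform and $x,x'$ are
drawn independently from $\lambda_y$. For $\rho$-almost every triple the
correlations
\[
 \Gamma_{f_1,f_2}(x,x')=\lim_{u\to\infty}\frac1u\sum_{0\le t<u}
 f_1(T^tx)f_2(T^tx'),\qquad f_1,f_2\in\textstyle\bigcup_m\calF_m,
\]
exist. Call $(x,x')$ \emph{free} if they all vanish, and let $\kappa$ be
the $\rho$-measure of the free pairs. On free pairs, $\rho$ projects to
$\kappa\,\mu\times\mu$. Since $\int\Gamma_{f,f}\,d\rho=\gamma$, we have
$1-\kappa\ge\gamma$. Moreover, ergodicity of $\lambda$ gives, for every
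$T\times T$-invariant set $B$,
\begin{equation}\label{eq:constant}
 \lambda_y\{x':(x,x')\in B\}=\rho(B)
 \quad\text{for $\lambda$-almost every }(x,y).
\end{equation}

Let $\eps>0$ be small in terms of $d,r,\gamma$. Choose $m$ with
$f\in\calF_m$ and a rational $\delta\le\eps$ so that the set
\[
 \calR=\{|\Gamma_{f_1,f_2}|>\delta\text{ for some }f_1,f_2\in\calF_m\}
\]
has $\rho(\calR)\ge1-\kappa-\eps$. Apply Proposition~\ref{prop:colours} to
$m$ and $\delta$. Colour changes are at least $H/2$ apart. For $\nu\ge d$,
\eqref{eq:dsteps} shows that each interval of length $C_0H$, with
$C_0=2d+4$, contains a change from red to blue. Define
\[
 \psi(x)=\frac1\ell\sum_{0\le t<\ell}\one_\red(T^tx),\qquad
 \Psi(y)=\int\psi\,d\lambda_y .
\]
Fix $L\ge4C_0$. Say that $x'$ \emph{follows} $x$ if no interval of length
$\ell$ in $[-2LH,2LH]$ is red for one of them and blue for the other.

\begin{lemma}\label{lem:see}
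\textup{(i)} For $\rho$-almost every pair in $\calR$, the point $x'$
follows $x$ for all large $\nu$.

\textup{(ii)} There are sets $G_\nu\subset[0,1)$, of measure tending to
one, with the following property. If $y,y'\in G_\nu$, $|t|,|t'|\le LH$,
and $S^ty,S^{t'}y'$ have the same name on $[0,\ell)$, then
$|\Psi(S^ty)-\Psi(S^{t'}y')|\le\gamma/20$.
\end{lemma}

\begin{proof}
By the pointwise ergodic theorem, the sum of a fixed bounded function over
a subinterval $W$ of $[-2LH,2LH]$ equals $|W|$ times its time average, up
to an error $o(H)=o(\ell)$ uniform in $W$. Together with (c), this proves
(i).

For functions $\phi,\phi'$ on $[0,1)$, write
$\langle\phi(z),\phi'(z')\rangle=\ell^{-1}\sum_{0\le u<\ell}
\phi(S^uz)\phi'(S^uz')$. Put $g_\red(y)=\int f\one_\red\,d\lambda_y$ and
$g_\blue=g-g_\red$. The red part of a window of length $\ell$ is an
interval. Apply the preceding remark to $f(x)g(y)$ on this interval, and
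integrate against $\lambda_y$. For almost every $y$ we get
\[
 \langle g_\red(z),g(z)\rangle=\gamma\Psi(z)+o(1),
\]
uniformly over $z=S^ty$, $|t|\le LH$. Let $G_\nu$ be the set of $y$ for
which this error and the averages $\langle|g-g_0|(z),1\rangle$ are all at
most $\gamma^2/1000$.

Let $z=S^ty$ and $z'=S^{t'}y'$ be as in (ii). Replacing $g(z)$ by $g(z')$
in the last display costs at most $2\gamma^2/1000$. By (c),
$|\langle g_\red(z),g_\blue(z')\rangle|\le\delta\le\gamma^2/1000$. Hence
\[
 \bigl|\gamma\Psi(z)-\langle g_\red(z),g_\red(z')\rangle\bigr|
 \le\gamma^2/250 .
\]
The bracket is symmetric in $z$ and $z'$, and (ii) follows.
\end{proof}

We next look at the jumps of $\Psi$. Put
\[
 \partial\psi=\psi\circ T^{-2\ell}-\psi\circ T^{\ell},\qquad
 \partial\Psi=\Psi\circ S^{-2\ell}-\Psi\circ S^{\ell},
\]
\[
 \calJ(y)=\{t:|t|\le2C_0H,\ \partial\Psi(S^ty)\ge\gamma/4\}.
\]
We have $\partial\psi(T^tx)=0$ unless $x$ changes colour within $2\ell$ of
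$t$. So the sum of $\partial\psi(T^tx)$ over a $5\ell$-separated set of
times in $[-2C_0H,2C_0H]$ is at most $C$. Integration against $\lambda_y$
shows that
\begin{equation}\label{eq:jumps}
 \calJ(y)\text{ is covered by $C_1$ intervals of length }10\ell .
\end{equation}

Let $\tau(x)\in[0,C_0H]$ be the first time at which $x$ changes from red
to blue. Each value of $\tau$ has $\mu$-probability at most $2/H$. Call
$(x,y)$ \emph{visible} if $\partial\Psi(S^{\tau(x)}y)\ge\gamma/2$. If $x'$
follows $x$, then $x'$ changes from red to blue within $\ell$ of
$\tau(x)$, so $\partial\psi(T^{\tau(x)}x')=1$. By
Lemma~\ref{lem:see}(i) and \eqref{eq:constant}, the contribution of
$\calR$ to $\partial\Psi(S^{\tau(x)}y)$ tends almost surely to
$\rho(\calR)\ge\gamma-\eps$. The contribution of the free pairs has mean
absolute value at most $C\delta$. That of the other pairs is at most
$\eps$. Thus, for large $\nu$,
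\begin{equation}\label{eq:visible}
 \lambda\{(x,y)\text{ is not visible}\}\le C\eps .
\end{equation}

Let $G'_\nu$ consist of the $y\in G_\nu$ with
$\partial\Psi(S^ty)\ge\gamma/2$ for some $t\in[0,C_0H]$. Put
$W_0=[-3C_0H,3C_0H]$. There is $c_0\in(0,1)$, depending only on $C_1$,
such that
\begin{equation}\label{eq:aperiodic}
 \text{the name of $y\in G'_\nu$ on $W_0$ has no period }u\le c_0H .
\end{equation}
Indeed, by Lemma~\ref{lem:see}(ii), a period $u$ would put all of
$(t+u\Z)\cap[-2C_0H,2C_0H]$ in $\calJ(y)$. This contradicts
\eqref{eq:jumps} when $c_0$ and $\eps$ are small.

\begin{lemma}\label{lem:nofree}
We have $\kappa=0$.
\end{lemma}

\begin{proof}
Take $L=4C_0$. Draw $(x,x',y)$ from $\rho$ and, independently, a uniform
point $y'$. For $0\le s\le c_0H$, let $A_s$ be the event that $y$ and
$S^sy'$ lie in $G'_\nu$ and have the same name on $W_0$. There are at most
$r|W_0|$ names, and $G'_\nu$ has measure at least $1/2$ by
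\eqref{eq:visible}. So each $A_s$ has probability at least $c/H$. These
events are disjoint by \eqref{eq:aperiodic}, and their union $A$ has
probability at least $c$. By \eqref{eq:constant}, the probability that $A$
occurs and $(x,x')$ is free is at least $c\kappa$.

Suppose that $A_s$ occurs and that $(x,y)$ and $(x',y)$ are visible. By
Lemma~\ref{lem:see}(ii), both $\tau(x)+s$ and $\tau(x')+s$ belong to
$\calJ(y')$. Hence
\[
 \tau(x)-\tau(x')\in\calJ(y')-\calJ(y').
\]
By \eqref{eq:jumps} this difference set has at most $C\ell$ elements. Free
pairs have law $\kappa\,\mu\times\mu$ and are independent of $y'$, so they
satisfy this relation with probability at most $C\delta$. With
\eqref{eq:visible} we obtain $c\kappa\le C\eps$. The constants do not
depend on $\eps$, which is arbitrarily small.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
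We keep the joining $\lambda$, fix a small $\eps$, and use $\kappa=0$.
Pass to the subsequence given by Proposition~\ref{prop:linked}, and choose
$a$ large for that proposition and in terms of $d$. Then choose $\eta$
small in terms of $a,d,r,\gamma$. Take $L_0$ from
Lemma~\ref{lem:cantor}, and put $L=2a+3L_0$.

For large $\nu$, every word of length $2L_0$ in the tile labels belongs to
$Y$. This follows from (b), because all the words $\chi_2^\nu(b)$ share a
long prefix. So each tile has a \emph{class}, that of the word whose right
half begins with it. By unique ergodicity of $Y$, each class has frequency
at most $2\eta$ among the tiles when $\nu$ is large.

\emph{Names determine colours.} Say that $x$ \emph{fits} $y$ if
\[
 |\Psi(S^ty)-\one_\red(T^tx)|\le1/10
\]
for all $|t|\le LH$ farther than $2\ell$ from the colour changes of $x$.
Since $\rho(\calR)\ge1-\eps$, Lemma~\ref{lem:see}(i) and
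\eqref{eq:constant} show that, with $\lambda$-probability tending to one,
the points following $x$ have $\lambda_y$-measure at least $9/10$. In that
case $(x,y)$ is visible, and $T^sx$ fits $S^sy$ for $0\le s\le H$. Let
$G''_\nu$ be the set of $y\in G'_\nu$ that are fitted by some point. Its
measure tends to one.

Let $x,x'$ fit $y,y'\in G''_\nu$, and suppose that $y,y'$ have the same
name on an interval $W\subset[-LH,LH]$. By Lemma~\ref{lem:see}(ii), $x$
and $x'$ have the same colour on $W$, except within $2\ell$ of an end of
$W$ or of a colour change of either. Away from the ends, their colour
changes therefore match to within $6\ell$.

\emph{Colours determine tiles.} Replace labels less than $d$ by
$\mathsf0$, and the labels $d,N$ by $\mathsf1$. By (a), a maximal red
interval of length close to $nH$ consists of $n-1$ tiles $\mathsf0$ and
the first half of a tile $\mathsf1$. Here $n\le d+1$ and $\delta$ is
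small, so $x$ and $x'$ give the same binary word. By \eqref{eq:dsteps},
the binary versions of the words $\chi_2^d(b)$ are
\[
 \mathsf1\mathsf0^{b+1}\quad(b<d),\qquad
 \mathsf1\mathsf0^{d-1}\mathsf1\mathsf1,\qquad
 \mathsf1\mathsf0^{d-1}\mathsf1 .
\]
They are distinct, and in a concatenation $\mathsf{10}$ occurs exactly at
their beginnings. So the binary word determines the labels. We conclude
that, farther than $C(d)H$ from the ends of $W$, the tiles of $x$ and $x'$
correspond in order, with equal labels and with starting points closer
than $H/10$.

\emph{Classes are constant along chains.} Let $y_0,\dots,y_n$ be a chain
in $G''_\nu$ as in Section~\ref{sec:iet}, and let $x_i$ fit $y_i$. Let $e$
be the starting point of the tile of $x_0$ at the origin. All the $y_i$
have the same name on $[-aH,aH]$, so each $x_i$ has a unique tile starting
within $H/10$ of $e$. These tiles correspond to one another. For
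consecutive indices, their words of length $2L_0$ have the same left half
or the same right half. By Lemma~\ref{lem:cantor} they all have the same
class.

Now draw $(x,y)$ and $(x',y')$ independently from $\lambda$. For
$0\le s\le c_0H$, let $B_s$ be the event that $y$ and $S^sy'$ are linked
in $G''_\nu$. These events are disjoint by \eqref{eq:aperiodic}. By
Proposition~\ref{prop:linked}, their union has probability at least
$c_0/(20ra)$. On this union, outside an event of probability $o(1)$, the
tile of $x$ at the origin has the same class as a tile of $x'$ starting in
$[-4H,4H]$. Since $x$ and $x'$ are independent, this has probability at
most $C\eta$. Hence $c_0/(20ra)\le C\eta$, contrary to the choice of
$\eta$.
\end{proof}

\section{A sufficient condition for subshifts}

When sparse errors can be corrected exactly, colours are unnecessary and
Proposition~\ref{prop:linked} applies directly.

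\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\pi$ is a factor map from an IET $S$ to $(X,\mu)$. By (ii),
$\mu$ is nonatomic. Passing to an ergodic component, we may assume that
$S$ is ergodic for Lebesgue measure. Subdivide its intervals so that
$\pi(y)_0$ is a function of the interval containing $y$, outside a set $B$
of measure less than $\delta/10$. Take a subsequence and $a\ge2$ from
Proposition~\ref{prop:linked}. Choose $\eta<1/(20ra)$, and then $L\ge a$
from (ii).

Write $H=H_\nu$. Let $G_\nu$ be the set of points whose orbit visits $B$
fewer than $\delta H/2$ times during $[t-H,t+H]$, for every $|t|\le LH$.
By the ergodic theorem its measure tends to one. If $y,y'\in G_\nu$ have
the same name on $[-aH,(L+1)H]$, then (i) shows that $\pi(y)$ and
$\pi(y')$ agree on $[-H,LH]$. The same holds with time reversed. Hence
points that are linked, with $L+1$ in place of $L$, are sent to the same
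element of the partition in (ii). The linked pairs thus have measure at
most $\eta/H$. This contradicts Proposition~\ref{prop:linked}.
\end{proof}

\section{The Chacon and Thue--Morse examples}

This section proves Theorem~\ref{thm:examples}.

\subsection{Chacon's map}

Chacon's subshift is generated by $B_0=0$ and $B_{n+1}=B_nB_n1B_n$. Put
$b_n=|B_n|$. We use its standard structure \cite{JRS,Ferenczi}. Each point
is a concatenation of copies of $B_n$, called $n$-blocks, separated by
zero or one spacer, and $B_n$ has no other occurrences. The sequence of
spacer counts lies in a minimal aperiodic subshift independent of $n$. In
particular, for some $C_1$, no $C_1$ consecutive counts have period $1$,
$2$ or $3$.

To check (i) we use the familiar spacer argument. Let $n$ be large.
Suppose that $n$-blocks of $x$ and $x'$ start within $(b_n+1)/2$ of each
other, and consider the first place after them where the spacer counts
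differ. There, two consecutive pairs of $n$-blocks overlap with offsets
differing by one. No letter of $B_n$ occurs four times in a row. By the
triangle inequality, $x$ and $x'$ differ in at least $b_n/7$ places of
these two overlaps.

It follows that, for all $s\ge1$,
\begin{equation}\label{eq:shift}
 x\text{ and }T^sx\text{ differ in at least $cs$ places of every window
 of length }Cs .
\end{equation}
For bounded $s$ this is a consequence of minimality and aperiodicity.
Otherwise take $b_n\le s<b_{n+1}$. Matching an $n$-block of $x$ with the
nearest one of $T^sx$ shifts its index by $1$, $2$ or $3$. The spacer
counts then differ within $C_1$ blocks, and the preceding paragraph
applies.

Now let $x_0=0$ and $x'_0=1$. The $n$-block of $x$ at the origin and the
nearest $n$-block of $x'$ have offset $s$ with $0<|s|\le(b_n+1)/2$. Let
$C_2$ be a large constant. If the spacer counts differ within the next
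$C_2$ blocks, we get $b_n/7$ mismatches. If they do not, $x'$ agrees along
these blocks with a shift of $x$ by $s$, and \eqref{eq:shift} gives at
least $c'b_n$ mismatches. So (i) holds for $H_\nu=3C_2b_\nu$ and large
$\nu$.

For (ii), fix $m$ and consider the last $\nu$-block starting at or before
the origin. Partition $X$ by its starting position and by its rank among
the $3^m$ $\nu$-blocks of its $(\nu+m)$-block. Each element has measure at
most $3^{-m}/b_\nu$. The rank is found by counting $\nu$-blocks modulo
$3^m$, either forward to a complete $(\nu+m)$-block or backward to one.
Thus (ii) holds, and Chacon's map is not a factor of an IET.

Chacon's map has minimal self-joinings \cite{JRS}. By
\cite[Theorem~4.1]{JR}, an ergodic system not disjoint from it has one of
its symmetric powers $T^{\odot n}$, $n\ge1$, as a factor. For $n\ge2$ an
ergodic symmetric power has infinite rank \cite{Ryzhikov}, whereas ergodic
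IETs and their factors have finite rank \cite{Ferenczi}. We have just
excluded $n=1$. Disjointness from nonergodic IETs follows by ergodic
decomposition.

\subsection{The Thue--Morse system}

Here the substitution is $0\mapsto01$, $1\mapsto10$, and we take
$H_\nu=10\cdot2^\nu$. The positions of the blocks of length $2^n$ can be
read from any window of length $C2^n$. The position of the origin in its
block of length $2^{\nu+m}$ therefore gives the partitions required in
(ii).

For (i), let $x_0\ne x'_0$. If the blocks of length $2^\nu$ of $x$ and
$x'$ are aligned, those at the origin differ everywhere. Otherwise let
$j<\nu$ be the last level at which the blocks are aligned, and
desubstitute $j$ times. The two resulting sequences split into words $01$
and $10$ at positions of opposite parity. Every five consecutive letters
of the second contain $00$ or $11$, and at that place the first reads $01$
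or $10$. Each such mismatch gives $2^j$ mismatches between $x$ and $x'$.
Thus (i) holds, and Theorem~\ref{thm:criterion} completes the proof of
Theorem~\ref{thm:examples}.

\end{document}
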